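\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\yy{\mathbf y}
\def\zz{\mathbf z}
\def\WW{\mathbf W}
\def\Der{\mathrm{Der}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Episturmian and dendric fixed points and the number of their derivated words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derivated word records the order in which the return words to a prefix appear in an infinite word. Klouda, Medkov\'a, Pelantov\'a and Starosta showed that a fixed point of a primitive product of $n$ elementary Sturmian morphisms has at most $3n-4$ derivated words. They left open the exact number and the extension to larger alphabets. We give a formula for the exact number for every primitive episturmian morphism. It yields the sharp bound $3n-2d$ for pure morphisms over $d$ letters, and sharp bounds for morphisms involving a permutation of letters. We then prove that for every dendric word fixed by a primitive morphism, the number of derivated words is at most linear in the length of a decomposition of the morphism. The best constant in this bound is $\exp\bigl((1+o(1))\sqrt{d\log d}\bigr)$.

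\medskip
\noindent\textit{2000MSC:} 68R15
\end{abstract}

\maketitle

\section{Introduction}

Return words describe both Sturmian words and substitutive words. Vuillon \cite{Vu} characterized the former by the number of return words to their factors. Durand \cite{Du98} characterized primitive substitutive words by the finiteness of the set $\Der(\uu)$ of their derivated words, which are the codings of $\uu$ by the return words to its prefixes. The general estimate of $\#\Der(\uu)$ in \cite[Theorem 29]{Du13} is more than exponential in the length of the images of letters.

Much more is known for Sturmian words. The standard ones were treated in \cite{AB}. Klouda, Medkov\'a, Pelantov\'a and Starosta \cite{KMPS} gave an algorithm listing the morphisms which fix the derivated words of a fixed point of a Sturmian morphism. For primitive products of $n$ elementary morphisms they obtained the sharp bound $3n-4$. They found the exact number for standard morphisms and for morphisms with two fixed points. They left open the exact number in general, together with the related problem of recognizing powers of Sturmian morphisms. They also suggested extending their description of derivated words of preimages to Arnoux--Rauzy words, to the ternary words studied in \cite{CLL}, and to dendric words (tree sets).

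The closest later work is that of Medkov\'a \cite{Med}. She described $\Der(\uu)$ for an Arnoux--Rauzy word $\uu$ through its normalized directive word, and used this infinite word to count $\Der(\uu)$ in the substitutive case. Derivated words to factors which are not prefixes are studied in \cite{KS,PS}, and substitutive dendric words in \cite{BDDLP}.

In this article we count derivated words in terms of the morphism. Let $\psi$ be a primitive episturmian morphism over $d$ letters, composed of $n$ elementary episturmian morphisms and a permutation $\pi$ with $\gamma$ cycles. Theorem~\ref{thm:count} gives the normalized directive word of a fixed point $\uu$ of $\psi$ in closed form, together with a formula for $\#\Der(\uu)$. Proposition~\ref{prop:list} lists the fixing morphisms and Proposition~\ref{prop:power} recognizes powers. In Theorem~\ref{thm:bound} we deduce the sharp bounds
\[
\#\Der(\uu)\le
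\begin{cases}
3n-2\gamma & \text{if $\pi$ fixes a letter,}\\
2n-\gamma-1 & \text{if $\pi$ fixes no letter and $n>\gamma$.}
\end{cases}
\]
The bound of \cite{KMPS} is the case $d=\gamma=2$. For Sturmian morphisms involving the exchange of letters, \cite{KMPS} passes to the square, which gives $6n-4$. The sharp bound is $2n-2$ for $n\ge2$.

We then turn to dendric words, a class which contains the Arnoux--Rauzy words and the codings of regular interval exchanges. Here the literal analogue of the preimage theorems of \cite{KMPS} is false (Proposition~\ref{prop:lower}). A linear bound nevertheless holds. Theorem~\ref{thm:dendric} states that every dendric fixed point of a primitive morphism $\psi$ satisfies
\[
\#\Der(\uu)\le 30\,d^7g(d)\cost(\psi).
\]
Here $g$ is Landau's function, and $\cost(\psi)\le n$ if $\psi$ is a product of permutations and of $n$ morphisms of the form $a\mapsto ab$ or $a\mapsto ba$. The constant is optimal up to a factor polynomial in $d$. The last section says what remains open.

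\section{Preliminaries}

Throughout, $\A$ is an alphabet of $d\ge2$ letters and morphisms are non-erasing. For an infinite word $\uu=u_0u_1\cdots$ we write $\uu_{[i,j)}=u_i\cdots u_{j-1}$ and $S\uu=u_1u_2\cdots$. The number of letters $a$ in $w$ is $|w|_a$. A \emph{border} of $w$ is a nonempty word, possibly $w$ itself, which is both a prefix and a suffix of $w$. A factor is \emph{right (left) special} if it extends to the right (left) by at least two letters. If $\uu=\varphi(\vv)$, the position $|\varphi(\vv_{[0,i)})|$ is the \emph{cut point corresponding to} $i$.

\subsection{Derivated words}

Let $w$ be a prefix of a uniformly recurrent word $\uu$. The occurrences of $w$ cut $\uu$ into \emph{return words}. Replacing distinct return words by distinct letters gives the \emph{derivated word} $d_\uu(w)$. As in \cite{KMPS}, derivated words differing by a renaming of letters are identified, and
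\[
\Der(\uu)=\{d_\uu(w)\colon w\text{ is a nonempty prefix of }\uu\}.
\]
If $\uu$ is aperiodic, it suffices to consider right special prefixes.

Let $Y\subset\A$ contain the letter which follows the prefix $w$. We define $d_\uu(w,Y)$ in the same way, cutting only at the occurrences of $w$ followed by a letter of $Y$. Thus $d_\uu(w)=d_\uu(w,\A)$ and $d_\uu(\varepsilon)=\uu$. We often use the following observation. If $\uu=\varphi(\vv)$ with $\varphi$ injective on finite words, and the positions defining $d_\uu(w,Y)$ are exactly the cut points corresponding to those defining $d_\vv(w',Y')$, then these two words are equal.

\subsection{Dendric and Arnoux--Rauzy words}

The \emph{extension graph} $E_\uu(w)$ of a factor $w$ is the bipartite graph on the left and the right extensions of $w$, with an edge $(a,b)$ whenever $awb$ is a factor. A uniformly recurrent word containing all letters is \emph{dendric} if all its extension graphs, including that of $\varepsilon$, are trees.

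Let $\delta(w)+1$ be the number of left extensions of $w$. Counting the edges of a tree gives
\begin{equation}\label{eq:neutral}
\delta(w)=\sum_{b}\delta(wb),\qquad\text{and hence}\qquad\sum_{|w|=n}\delta(w)=d-1,
\end{equation}
where the sums run over factors. By symmetry, there are at most $d-1$ right special factors of each length, and each of them is a suffix of right special factors of all greater lengths. In particular, dendric words are aperiodic. The Return Theorem \cite{Tree} states that the return words to any factor of a dendric word form a basis of the free group on $\A$. So there are exactly $d$ of them.

An \emph{Arnoux--Rauzy word} is a uniformly recurrent word with exactly one left special and one right special factor of each length, both having $d$ extensions. It is \emph{standard} if all its prefixes are left special. Each of its extension graphs is a \emph{double star}: it consists of all edges meeting one given left vertex or one given right vertex. Hence Arnoux--Rauzy words are dendric.

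\subsection{Episturmian morphisms}

For $a\in\A$, the morphisms $L_a$ and $R_a$ fix $a$ and map each $b\ne a$ to $ab$ and $ba$, respectively. A \emph{spinned word} is a word over $\A\cup\bar\A$, where $\bar\A=\{\bar a\colon a\in\A\}$. Put $\mu_a=L_a$, $\mu_{\bar a}=R_a$ and $\mu_{z_1\cdots z_n}=\mu_{z_1}\cdots\mu_{z_n}$. Permutations of $\A$ act on spinned words and preserve bars.

We recall some standard facts from \cite{JP02,Ri,GLR}. An \emph{episturmian morphism} has the form $\psi=\mu_z\pi$, where $\pi$ is a permutation and $z$ is obtained by barring some letters of a word $w=x_1\cdots x_n\in\A^*$. It is injective on finite and on infinite words. The word $w$ and the permutation $\pi$ are determined by $\psi$. We call $n$ the \emph{length} of $\psi$, and we call $\psi$ \emph{pure} if $\pi$ is the identity. For $d=2$ these are the Sturmian morphisms. We have
\begin{equation}\label{eq:relation}
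\mu_{\bar a\bar ya}=\mu_{ay\bar a}\qquad\text{for } y\in(\A\setminus\{a\})^*.
\end{equation}

The language of an Arnoux--Rauzy word $\uu$ is determined by its \emph{directive word} $x_1x_2\cdots$, in which every letter occurs infinitely often. The letter $x_1$ is the only one whose square is a factor, and $x_1c$ is a factor for every $c\in\A$. The words $L_a(\uu)$ and $R_a(\uu)$ are Arnoux--Rauzy words with directive word $ax_1x_2\cdots$. Conversely, there is a unique Arnoux--Rauzy word $\uu^{(1)}$, with directive word $x_2x_3\cdots$, such that
\[
\uu=\mu_{z_1}(\uu^{(1)}),\qquad\text{where $z_1=x_1$ if $u_0=x_1$, and $z_1=\bar x_1$ otherwise.}
\]
Iterating gives words $\uu^{(i)}$ and the \emph{normalized directive word} $\zz(\uu)=z_1z_2\cdots$. It has infinitely many unbarred letters and it determines $\uu$. It has no barred letter if and only if $\uu$ is standard. Hence $\uu^{(i)}$ and $\uu^{(j)}$ differ by a permutation of letters if and only if $S^i\zz(\uu)$ and $S^j\zz(\uu)$ do.

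The morphism $\psi$ is primitive if and only if $w$ meets every cycle of $\pi$. Its fixed points are then Arnoux--Rauzy words with directive word $w\pi(w)\pi^2(w)\cdots$.

We use an Ostrowski-type numeration, as Justin and Pirillo do in \cite{JP04}. Given $x_1x_2\cdots$, put
\[
\Lambda_i=L_{x_1}\cdots L_{x_i},\qquad q_i=|\Lambda_{i-1}(x_i)|,\qquad P_i=q_1+\dots+q_i .
\]
If $z$ is a spinned version of $x_1\cdots x_i$, let $\val(z)$ be the sum of the $q_h$ over the barred positions $h$. For $0\le t\le P_i$, the \emph{greedy expansion} $N_i(t)$ is built as follows. For $h=i,i-1,\dots,1$, if the current value of $t$ is at least $q_h$, we bar $x_h$ and subtract $q_h$ from $t$. Item (i) below gives $q_h\le P_{h-1}+1$, and so $\val(N_i(t))=t$.

\begin{lem}\label{lem:lengths}
Let $a\neq b$ be letters and let $\vv$ be an infinite word.
\begin{enumerate}[(i)]
\item $|\Lambda_i(a)|=1+\sum_{h\le i,\ x_h\ne a}q_h$. Hence $|\Lambda_i(a)|+|\Lambda_i(b)|\ge P_i+2$.
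\item The unbarred letters of $N_i(|\Lambda_i(a)|-1)$ are exactly the occurrences of $a$.
\item $\Lambda_i(a)$ ends with $a$, but not with $aa$.
\item $\Lambda_i(\vv)$ begins with the word $\Lambda_{i-1}(x_i)\cdots\Lambda_1(x_2)x_1$ of length $P_i$.
\item $\mu_z(\vv)=S^{\val(z)}\Lambda_i(\vv)$ for every spinned version $z$ of $x_1\cdots x_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The word $\Lambda_h(a)$ equals $\Lambda_{h-1}(a)$ if $x_h=a$, and $\Lambda_{h-1}(x_h)\Lambda_{h-1}(a)$ otherwise. This gives (i) and (ii) by induction. If $x_1=\dots=x_i=a$, then $\Lambda_i(a)=a$. Otherwise $\Lambda_i(a)$ ends with $x_ha$, where $x_h$ is the first letter different from $a$. This gives (iii). Items (iv) and (v) follow by induction from $L_{x_i}(\vv)=x_iR_{x_i}(\vv)$.
\end{proof}

By (v), an episturmian morphism $\psi=\mu_z\pi$ is determined by $w$, $\pi$ and its \emph{index} $r=\val(z)$, which can be any integer in $[0,P_n]$. The index locates $\psi$ in its conjugacy class, see \cite{Ri,BG}.

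\section{Derivated words of Arnoux--Rauzy preimages}

The first result of this section is due to Medkov\'a \cite{Med}, and to \cite{KMPS} for $d=2$. We include the short proof.

\begin{prop}\label{prop:med}
If $\uu$ is an Arnoux--Rauzy word, then
\[
\Der(\uu)=\{\uu^{(i)}\colon i\ge1\text{ and the $i$-th letter of $\zz(\uu)$ is unbarred}\}.
\]
\end{prop}

\begin{proof}
The cut points of $L_a(\vv)$ are the occurrences of $a$. So for every word $p$ and every letter $c$,
\begin{equation}\label{eq:corr}
\text{the occurrences of $L_a(p)ac$ in $L_a(\vv)$ correspond to those of $pc$ in $\vv$.}
\end{equation}
A nonempty prefix of $L_a(\vv)$ either has the form $L_a(p)a$ or is always followed by $a$. Hence $\Der(L_a(\vv))=\{\vv\}\cup\Der(\vv)$, where $\vv$ comes from the prefix $a$.

Now let $\uu=R_a(\vv)$ with $u_0\ne a$. The occurrences of a nonempty prefix $p$ in $\uu$ are those of $ap$ in $a\uu=L_a(\vv)$. Hence $\Der(\uu)=\Der(\vv)$.

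In the first case the prefix under consideration becomes shorter when we pass to $\vv$, and in the second it does not become longer. The first case occurs infinitely often, so the claim follows by iteration.
\end{proof}

The next lemma performs many desubstitution steps at once.

\begin{lem}\label{lem:key}
Let $\vv$ be an Arnoux--Rauzy word and let $\uu=S^t\Lambda_i(\vv)$ with $0\le t<|\Lambda_i(v_0)|$. Then $\uu^{(i)}=\vv$ and $\zz(\uu)$ begins with $N_i(t)$.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. If $t<q_i$, then $\uu=S^t\Lambda_{i-1}(L_{x_i}(\vv))$ and $L_{x_i}(\vv)$ begins with $x_i$. So $\uu^{(i-1)}=L_{x_i}(\vv)$ and $z_i=x_i$.

If $t\ge q_i$, then $v_0\ne x_i$ and $\uu=S^{t-q_i}\Lambda_{i-1}(R_{x_i}(\vv))$. The word $R_{x_i}(\vv)$ begins with $v_0$, and $t-q_i<|\Lambda_{i-1}(v_0)|$. So $\uu^{(i-1)}=R_{x_i}(\vv)$ and $z_i=\bar x_i$.
\end{proof}

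\section{Derivated words of fixed points of episturmian morphisms}\label{sec:fixed}

In this section and the next, $\psi$ is a primitive episturmian morphism with word $w=x_1\cdots x_n$, permutation $\pi$ and index $r$, and $\uu$ is a fixed point of $\psi$. We put $x_{i+n}=\pi(x_i)$, $\Lambda=\Lambda_n\pi$, $P=P_n$ and $N=N_n$. Thus $\uu=S^r\Lambda(\uu)$ and $0\le r\le P$.

Write $\uu=a^mb\cdots$ with $m\geq 1$ and $b\ne a$, and let $\ell=|\psi(a)|=|\Lambda(a)|$. The prefix $\psi(a)$ of $\uu$ is not a power of $a$, so $m<\ell$.

\begin{defi}\label{def:W}
Put
\[
k=\min\{m,\lfloor r/\ell\rfloor\}\qquad\text{and}\qquad t=r-k\ell .
\]
The pair $(\psi,\uu)$ is \emph{exceptional} if $k<m$ and $t+k\ge\ell$, and \emph{regular} otherwise. Let $W=N(t+k)$ in the regular case and $W=N(k)$ in the exceptional case. Let $|W|_\A$ be the number of unbarred letters of $W$, and put $\WW=W\pi(W)\pi^2(W)\cdots$. Finally, let $p\geq 1$ be the least integer such that $S^p\WW$ and $\WW$ differ by a permutation of letters, and put $e=n/p$.
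\end{defi}

The word $\WW$ is purely periodic. Therefore $S^i\WW$ and $S^j\WW$ differ by a permutation if and only if $p$ divides $i-j$. In particular, $e$ is an integer.

\begin{thm}\label{thm:count}
\leavevmode
\begin{enumerate}[(i)]
\item In the regular case, $\zz(\uu)=N(t)\,\pi(W)\,\pi^2(W)\cdots$ and
\[
\#\Der(\uu)=\frac{|W|_\A}{e}+|x_1\cdots x_s|_a .
\]
Here $s$ is the last position at which $N(t)$ and $W$ differ, and $s=0$ if $k=0$. If $k\ge1$, then $x_s=a$.
\item In the exceptional case, $\pi(a)=x_1=x_n=a$ and $e=1$. Let $a^c$ be the longest power of $a$ which is a prefix of $w$. Then $1\le k\le c<n$,
\[
\zz(\uu)=N(\ell-1)\,\pi(N(k-1))\,\pi^2(W)\,\pi^3(W)\cdots,
\]
and $\#\Der(\uu)=n+|w|_a+c+1-2k$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0\le j\le m$ put $f(j)=\min\{m,\lfloor(j+r)/\ell\rfloor\}$ and $t(j)=j+r-\ell f(j)$. Then
\begin{equation}\label{eq:step}
S^j\uu=S^{t(j)}\Lambda(S^{f(j)}\uu)\qquad\text{and}\qquad0\le t(j)<|\Lambda(u_{f(j)})| .
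\end{equation}
Only the last inequality needs a comment. If $f(j)<m$, then $t(j)<\ell$. If $f(j)=m$, Lemma~\ref{lem:lengths}(i) gives
\[
t(j)\le P-m(\ell-1)\le P+1-\ell<|\Lambda(b)| .
\]
By Lemma~\ref{lem:key}, it follows that
\begin{equation}\label{eq:rec}
\zz(S^j\uu)=N(t(j))\;\pi\bigl(\zz(S^{f(j)}\uu)\bigr).
\end{equation}
We have $f(0)=k$ and $t(0)=t$.

We next describe how to count. Suppose that $\zz(\uu)$ and $\WW$ agree from some point on, and let $s$ be the last position where they differ ($s=0$ if there is none). We claim that
\begin{equation}\label{eq:count}
\#\Der(\uu)=\frac{|W|_\A}{e}+\#\{i\le s\colon z_i\text{ is unbarred}\}.
\end{equation}
We apply Proposition~\ref{prop:med}. The unbarred positions $i>s$ give one derivated word for each unbarred letter in a period $p$ of $\WW$, which is $|W|_\A/e$ words in total. For $i<s$, the pattern of bars in $S^i\zz(\uu)$ has preperiod exactly $s-i$. So these positions give new and pairwise distinct words. If $z_s$ is unbarred, then $\WW$ is barred at all positions congruent to $s$ modulo $p$, so $\uu^{(s)}$ is new as well. This proves \eqref{eq:count}.

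(i) Here $f(k)=k$ and $t(k)=t+k$, so \eqref{eq:rec} gives the stated form of $\zz(\uu)$. If $k=0$, we are done by \eqref{eq:count}.

Let $k\ge1$. The greedy expansions of $t$ and $t+k$ agree beyond position $s$. At position $s$ the current values are therefore some $t'$ and $t'+k$ with $t'<q_s\le t'+k$. Thus $z_s=x_s$, the word $\uu^{(s-1)}$ begins with $x_s$, and $\uu=S^{t'}\Lambda_{s-1}(\uu^{(s-1)})$. The suffix of $\Lambda_{s-1}(x_s)$ of length $q_s-t'$ is then a prefix of $\uu$. It is a power of $a$, because $1\le q_s-t'\le k\le m$. By Lemma~\ref{lem:lengths}(iii), $x_s=a$ and $t'=q_s-1$. By Lemma~\ref{lem:lengths}(ii), the unbarred letters among $z_1,\dots,z_s$ are exactly the occurrences of $a$. Now \eqref{eq:count} gives the formula.

(ii) Here $t<\ell$, so $k\ge1$ and $m\ge2$. As $aa$ is a factor of $\uu$, we have $x_1=a$. By \eqref{eq:step} with $j=0$, the suffix of $\Lambda(a)=\Lambda_n(\pi(a))$ of length $\ell-t$ is a prefix of $\uu$, and $1\le \ell-t\le k$. As above, we get $\pi(a)=a$ and $t=\ell-1$. Primitivity then forces $c<n$.

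Moreover, $\uu=a\Lambda(S^{k+1}\uu)$ begins with $a^{c+1}x_{c+1}$. So $m=c+1$ and $k\le c$. If $x_n\ne a$, then $\ell>|\Lambda_n(x_n)|$, and Lemma~\ref{lem:lengths}(i) gives $2\ell>P+2$. This contradicts $P\ge r\ge2\ell-1$. Hence $x_n=a$.

Since $r=(k+1)\ell-1$ and $k<m<\ell$, we have
\[
f(k)=f(k+1)=k+1,\qquad t(k)=k-1,\qquad t(k+1)=k.
\]
So \eqref{eq:rec} gives the stated form of $\zz(\uu)$. We have $q_1=\dots=q_c=1$ and $q_i\ge c+1$ for $i>c$. Hence $N(j)=a^{c-j}\bar a^{j}x_{c+1}\cdots x_n$ for $j\le c$. The bars of $W=N(k)$ form a single run which is not the whole word, so $e=1$. The last difference between $\zz(\uu)$ and $\WW$ is at position $n+c-k+1$. By Lemma~\ref{lem:lengths}(ii), there are $|w|_a+c-k+1$ unbarred letters up to this position. Adding $|W|_\A=n-k$ finishes the proof.
\end{proof}

\begin{example}
The morphism $\psi=L_1R_1R_0R_0R_1$ is called $\varphi_{\beta\alpha aa\alpha}$ in \cite{KMPS}. Here $(q_1,\dots,q_5)=(1,1,3,3,7)$, $r=14$ and $\psi(1)=1101101$. So $m=k=2$, $t=0$, $W=\bar1\bar1001$, $s=2$ and $e=1$. There are $3+2=5$ derivated words, in agreement with \cite{KMPS}.
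\end{example}

The fixing morphisms are obtained by rotating and rewriting the name of $\psi$. This is the idea behind the operation $\Delta$ of \cite{KMPS}.

\begin{prop}\label{prop:list}
Let $\zz(\uu)=z_1z_2\cdots$ and $\psi_0=\psi$. There are primitive episturmian morphisms $\psi_i$ of length $n$ such that $\psi_{i-1}\mu_{z_i}=\mu_{z_i}\psi_i$, and $\psi_i$ fixes $\uu^{(i)}$. The derivated words of $\uu$ are the words $\uu^{(i)}$ with $z_i$ unbarred and $i\le3n$.
\end{prop}

\begin{proof}
It suffices to construct $\psi_1$. Write $\psi=\mu_y\pi$, so that $\psi\mu_{z_1}=\mu_{y\pi(z_1)}\pi$. If $z_1=\bar x_1$, then $\uu$ does not begin with $x_1$, so $y$ begins with $\bar x_1$. If $z_1=x_1$, then all images of letters under $\psi L_{x_1}$ begin with $x_1$. The first unbarred letter of $y\pi(z_1)$ is therefore $x_1$, and repeated use of \eqref{eq:relation} moves it to the front.

In both cases $\psi\mu_{z_1}=\mu_{z_1}\psi_1$, where $\psi_1$ has the word $x_2\cdots x_{n+1}$ and the permutation $\pi$. So $\psi_1$ is primitive. It fixes $\uu^{(1)}$ because $\mu_{z_1}$ is injective. The last claim follows from Proposition~\ref{prop:med} and Theorem~\ref{thm:count}.
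\end{proof}

The integer $e$ is read off the spinned word $W$. It also has an intrinsic meaning. For the morphisms fixing a given Arnoux--Rauzy word, see also \cite{BP}.

\begin{prop}\label{prop:power}
The integer $e$ is the largest exponent such that $\psi=\eta^e$ for an episturmian morphism $\eta$ fixing $\uu$. In particular, if $\uu$ is the only fixed point of $\psi$, then $\psi$ is a proper power of an episturmian morphism if and only if $e>1$.
\end{prop}

\begin{proof}
Suppose that $\psi=\eta^{e'}$ and $\eta(\uu)=\uu$. Theorem~\ref{thm:count} applied to $\eta$ shows that $p$ divides $n/e'$. So $e'\le e$.

Conversely, let $e>1$, so that we are in the regular case. Let $S^p\WW=\rho(\WW)$ and put $\Lambda'=\Lambda_p\rho$. Then $\rho^e=\pi$ and $\Lambda'^e=\Lambda$. The word $\vv=S^k\uu$ satisfies $\zz(\vv)=\WW$ by \eqref{eq:rec}. Hence $\vv^{(p)}=\rho(\vv)$ and $\vv=S^{t'}\Lambda'(\vv)$ for some $t'\ge0$. Put
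\[
r'=t'+k(|\Lambda'(a)|-1)\qquad\text{and}\qquad\uu'=S^{r'}\Lambda'(\uu).
\]
Then $\uu'$ has the same language as $\uu$, and $S^k\uu'=\vv=S^k\uu$.

If $\uu'\ne\uu$, then $S^j\uu$ is standard for some $j$ with $1\le j\le k$. But $f(j)=k$, so \eqref{eq:rec} shows that $\zz(S^j\uu)$ contains $\pi(W)$. This word has a barred letter since $t+k\ge1$, a contradiction. Thus $\Lambda'(\uu)=y\uu$ for a word $y$ of length $r'$.

Iterating and using the aperiodicity of $\uu$, we get $r=\sum_{j<e}|\Lambda'^j(y)|$. Let $y_*=\Lambda_{p-1}(x_p)\cdots\Lambda_1(x_2)x_1$. Since $\Lambda'^j\Lambda_{i-1}(x_i)=\Lambda_{jp+i-1}(x_{jp+i})$, we have $P=\sum_{j<e}|\Lambda'^j(y_*)|$. Both $y$ and $y_*$ are prefixes of $\Lambda'(\uu)$ by Lemma~\ref{lem:lengths}(iv). So $r\le P$ forces $r'\le|y_*|=P_p$.

The episturmian morphism $\eta$ with word $x_1\cdots x_p$, permutation $\rho$ and index $r'$ therefore exists, and it fixes $\uu$. The morphisms $\eta^e$ and $\psi$ have the same word and the same permutation. Both fix the aperiodic word $\uu$, so they also have the same index. Hence $\eta^e=\psi$.

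The last claim holds because a root of $\psi$ maps fixed points of $\psi$ to fixed points of $\psi$.
\end{proof}

\section{Bounds on the number of derivated words}

Let $\gamma$ be the number of cycles of $\pi$, fixed letters included. Primitivity gives $n\ge\gamma$.

\begin{thm}\label{thm:bound}
\leavevmode
\begin{enumerate}[(i)]
\item If $\pi$ fixes a letter, then $\#\Der(\uu)\le3n-2\gamma$. For every such $\pi$ and every $n\ge\gamma$, the bound is attained.
\item If $\pi$ fixes no letter, then $\#\Der(\uu)\le\max\{n,\,2n-\gamma-1\}$. For every such $\pi$ and every $n>\gamma$, the bound is attained.
\end{enumerate}
In particular, the maximum over primitive pure episturmian morphisms of length $n$ over $d$ letters is $3n-2d$.
\end{thm}

\begin{proof}
Since $w$ meets every cycle of $\pi$, we have $|w|_a\le n-\gamma+1$. We go through the cases of Theorem~\ref{thm:count}.

If $k=0$, then $\#\Der(\uu)\le n\le3n-2\gamma$.

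In the regular case with $k\ge1$, the word $W$ has a barred letter. So
\[
\#\Der(\uu)\le n-1+|w|_a\le2n-\gamma\le3n-2\gamma .
\]
Moreover, $|\Lambda_n(\pi(a))|=\ell\le r\le P$, so $\pi(a)$ occurs in $w$ by Lemma~\ref{lem:lengths}(i). If $\pi(a)\ne a$, this gives $|w|_a\le n-\gamma$, and hence $\#\Der(\uu)\le2n-\gamma-1$.

The exceptional case occurs only if $\pi$ fixes a letter. There $x_n=a$ and $c<n$, so $c\le|w|_a-1$. Hence $\#\Der(\uu)\le n+2|w|_a-2\le3n-2\gamma$.

To show sharpness, choose a letter $a$ and representatives $y_1,\dots,y_{\gamma-1}$ of the cycles not containing $a$. Put $c=n-\gamma$.

For (i), take $a$ fixed by $\pi$, let $\psi=L_a^cR_{y_1}\cdots R_{y_{\gamma-1}}R_a\pi$, and let $\uu$ be the fixed point beginning with $a$. Then $\ell=q_n$ and $r=2\ell-1$, so $k=1$ and $t=\ell-1$. If $c\ge1$, then $\uu$ begins with $aa$. The pair is exceptional and $\#\Der(\uu)=n+2c=3n-2\gamma$. If $c=0$, then $m=1$ and the pair is regular, with $W=y_1\cdots y_{\gamma-1}\bar a$, $s=n$ and $e=1$. So $\#\Der(\uu)=n=3n-2\gamma$.

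For (ii), let $\psi=L_a^cL_{y_1}\cdots L_{y_{\gamma-1}}R_{\pi(a)}\pi$ with $c\ge1$. Then $r=\ell=q_n$, so $k=1$ and $t=0$. The pair is regular and $W=N(1)$ has a single bar, at position $c$. Thus $e=1$, $s=c$ and $\#\Der(\uu)=n-1+c=2n-\gamma-1$.
\end{proof}

\section{Dendric words}

Call a morphism $\varphi$ of $\A^*$ \emph{invertible} if it extends to an automorphism of the free group on $\A$. Put $\|\varphi\|=\sum_{a\in\A}|\varphi(a)|$.

\begin{defi}
The \emph{cost} of an invertible morphism $\psi$ is the minimum of $\sum_i(\|\varphi_i\|-d)$ over all factorizations $\psi=\varphi_1\cdots\varphi_h$ into invertible morphisms.
\end{defi}

Permutations have cost $0$. A morphism $a\mapsto ab$ or $a\mapsto ba$ which fixes the other letters has cost $1$. The cost is subadditive under composition, and $\cost(\psi)\le\|\psi\|-d$.

Let $g(d)$ be the largest order of a permutation of $d$ letters. Landau \cite{La} proved that $\log g(d)\sim\sqrt{d\log d}$.

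\begin{thm}\label{thm:dendric}
Let $\uu$ be a dendric word over $d$ letters, fixed by a primitive morphism $\psi$. Then $\psi$ is invertible and
\[
\#\Der(\uu)\le30\,d^7g(d)\cost(\psi).
\]
For $d\geq3$, the least constant $C_d$ which can replace $30\,d^7g(d)$ satisfies $C_d\ge g(d-1)/(d-1)$. Consequently, $\log C_d\sim\sqrt{d\log d}$.
\end{thm}

The proof is split into three parts. Proposition~\ref{prop:repeat} shows that some derivated word repeats early. Proposition~\ref{prop:tail} bounds $\#\Der(\uu)$ in terms of such a repetition. Proposition~\ref{prop:lower} gives the lower bound.

\subsection{Invertible morphisms and borders}

Let $\Gamma_\varphi$ be the directed graph consisting of a base vertex and, for each letter $a$, a cycle through this vertex labelled $\varphi(a)$. We call these cycles \emph{petals}. An occurrence of a word in $\varphi(\vv)$ is read along a path in $\Gamma_\varphi$. The next lemma is a form of bounded cancellation \cite{Co}, proved with Stallings' folds \cite{St}.

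\begin{lem}\label{lem:fold}
Let $\varphi$ be invertible. There are $n_1,n_2\in\N$ with $n_1+n_2=\|\varphi\|-d$ such that any two directed paths in $\Gamma_\varphi$ with the same label coincide, except possibly in their first $n_1$ and last $n_2$ edges.
\end{lem}

\begin{proof}
A fold identifies two edges with the same label and with a common origin or a common terminus. Since the words $\varphi(a)$ generate the free group, a sequence of folds turns $\Gamma_\varphi$ into a single vertex with $d$ loops. There, a path is determined by its label. Each fold removes one edge, so there are $\|\varphi\|-d$ folds. The number of vertices also drops by $\|\varphi\|-d$. So in each fold the other two endpoints are distinct.

Consider a fold of two edges with a common origin, and two paths having the same image under it. Suppose that the paths differ at some step. They then use the two folded edges and arrive at distinct vertices. If there were a next step, they would differ there too, and so they would again use the two folded edges. This is impossible, since these edges have a common origin. So the paths can differ only in their last edge. Symmetrically, for a fold with a common terminus they can differ only in their first edge. Undoing the folds one at a time proves the lemma.
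\end{proof}

\begin{lem}\label{lem:borders}
Let $\Phi$ be invertible and let $y$ be a factor of $\Phi(\vv)$ with $|y|\le\min_a|\Phi(a)|$. Then $y$ has at most $\cost(\Phi)+2$ borders.
\end{lem}

\begin{proof}
Write $B(y)$ for the number of borders of $y$. First consider an occurrence of any word $y$ in $\varphi(\vv')$, where $\varphi$ is invertible. Remove the first $n_1$ and the last $n_2$ edges from its path. Call the remaining path $\omega$, and let $y'$ be the sequence of petals it visits. Both are empty if $|y|\le n_1+n_2$. Thus $y'$ is a factor of $\vv'$, and the image of each of its letters meets the occurrence of $y$.

Suppose that $y$ has a border of length $L>n_1+n_2$. By Lemma~\ref{lem:fold}, the prefix and the suffix of $\omega$ of length $L-n_1-n_2$ are the same path. The sequence of petals visited by this path is a border of $y'$. It determines the path, whose first and last edges are those of $\omega$. Hence $B(y)\le\|\varphi\|-d+B(y')$.

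Apply this along a factorization of $\Phi$ of least cost. We get $B(y)\le\cost(\Phi)+B(y'')$, where $y''$ is a factor of $\vv$ and the $\Phi$-image of each of its letters meets the occurrence of $y$. So $|y''|\le2$.
\end{proof}

\subsection{An early repetition}

\begin{prop}\label{prop:repeat}
Under the assumptions of Theorem~\ref{thm:dendric}, $\psi$ is invertible. Moreover, $\uu$ has nonempty prefixes $w$ and $w'$ such that $w$ is a proper suffix of $w'$, $d_\uu(w)=d_\uu(w')$, and at most $15\,d^4\cost(\psi)$ nonempty right special prefixes are shorter than $w'$.
\end{prop}

\begin{proof}
Moss\'e's theorem \cite{Mo} states that, in an aperiodic fixed point of a primitive morphism, being a cut point depends only on a bounded two-sided neighbourhood of the position. So there is a factor all of whose occurrences have a cut point at the same place. Its return words lie in a conjugate of the subgroup generated by $\psi(\A)$. By the Return Theorem, this subgroup is the whole free group. Free groups of finite rank are Hopfian, so $\psi$ is invertible.

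\smallskip
\noindent\textbf{Step 1: a suitable power.}
The map sending $b$ to the last letter of $\psi(b)$ preserves the set of left extensions of $u_0$. It has a periodic point of period at most $d$ in this set. Let $h\le d^2$ be the least multiple of this period which is at least $(d-1)^2+1$, and put $\chi=\psi^h$. By Wielandt's bound \cite{Wi}, every $\chi(a)$ contains all letters. Moreover, $\uu$ extends to a two-sided fixed point $(u_i)_{i\in\Z}$ of $\chi$ with the same factors.

Let $\lambda(i)$ be the cut point corresponding to $i\in\Z$, with $\lambda(0)=0$. Put $M=\|\chi\|\ge4$ and $C=\cost(\chi)$. Then
\[
2\le|\chi(a)|\le M-2,\qquad|\chi^{2j}(a)|\ge M^j,\qquad1\le C\le\min\{M-2,\;d^2\cost(\psi)\}.
\]
We use the following three facts, where $j\geq1$.
\begin{enumerate}[(a)]
\item A factor of length at most $M^j$ has at most $2jC+2\le2jM$ borders.
\item At most $(d-1)(2jC+2)$ nonempty right special prefixes of $\uu$ have length at most $M^j$.
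\item Suppose that $\uu_{[i+I,i+J)}=\uu_{[I,J)}$ and $I+M\le\lambda(p)<\lambda(q)\le J-M$. Then there is $i'$ with $\lambda(i'+p)=i+\lambda(p)$ and $\uu_{[i'+p,i'+q)}=\uu_{[p,q)}$.
\end{enumerate}
Fact (a) is Lemma~\ref{lem:borders} for $\chi^{2j}$, and (c) follows from Lemma~\ref{lem:fold} for $\chi$. For (b), each such prefix is a suffix of one of the at most $d-1$ right special factors of length $M^j$. The prefixes which are suffixes of the same factor are borders of the longest among them, so (a) applies.

\smallskip
\noindent\textbf{Step 2: long prefixes occur only at cut points.}
Let $O(L)\subset\Z$ be the set of occurrences of $\uu_{[0,L)}$. We show that
\begin{equation}\label{eq:sync}
O(\lambda(L)+M)\subset\lambda(O(L))\qquad\text{for all }L\ge M^{d+6}.
\end{equation}
Put $K=M^2+M$. For $T>M$, let $Y(T)$ be the set of words $y$ of length $K$ such that $y\uu_{[M,T)}$ is a factor. These sets are nonempty and decrease as $T$ grows.

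We first check that $\#Y(M^7)\le d$. The word $z=\uu_{[M,M^7)}$ has no period less than $K$. Otherwise its prefix of length $M^6$ would have at least $M^6/K>12M$ borders, contrary to (a). By \eqref{eq:neutral},
\[
\#Y(M^7)=1+\sum_{|y|<K}\delta(yz)=1+\sum_{|y|<K,\ |yy'|=K}\delta(yzy'),
\]
where the sums run over factors. The words $yzy'$ all have the same length. They are pairwise distinct, because $z$ has no period less than $K$. So the last sum is at most $d-1$.

Put $T^+=\lambda(T)+M$, so that $T<T^+\le MT$. Starting from $M^7$ and applying $T\mapsto T^+$ at most $d-1$ times, we reach some $T\le M^{d+6}$ with $Y(T)=Y(T^+)$. Call this set $Y$.

For $|y|=K$, let $G(y)$ be obtained from $\chi(y)$ by deleting the last $\lambda(M)-M$ letters and keeping the last $K$ letters of what remains. This is possible since $|\chi(y)|\ge2K$. Write $y(i)=\uu_{[i-M^2,i+M)}$.

Let $i$ satisfy $\uu_{[i+M,i+T^+)}=\uu_{[M,T^+)}$. By (c) with $p=M$ and $q=T$, there is $i'$ with $\lambda(i'+M)=i+\lambda(M)$ and $y(i')\in Y(T)$. Then $y(i)=G(y(i'))$. This proves $Y\subset G(Y)$, so $G$ permutes $Y$. Let $Y_0$ consist of the words of $Y$ ending with $\uu_{[0,M)}$. Clearly $G(Y_0)\subset Y_0$. As $G$ is a permutation, $y\in Y$ and $G(y)\in Y_0$ imply $y\in Y_0$.

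Now let $L\ge T$ and $i\in O(\lambda(L)+M)$. By (c) with $q=L$, the same $i'$ satisfies $\uu_{[i'+M,i'+L)}=\uu_{[M,L)}$. Since $y(i)\in Y_0$, we have $y(i')\in Y_0$. Hence $i'\in O(L)$ and $\lambda(i')=i$. This proves \eqref{eq:sync}.

\smallskip
\noindent\textbf{Step 3: the choice of $w$ and $w'$.}
The interval $[M^{d+6},M^{d+7})$ contains $M^{d+5}$ disjoint blocks of $M+1$ consecutive integers. By (b), it contains fewer than $2d(d+7)M<M^{d+5}$ lengths of right special prefixes. So there is $L\ge M^{d+6}$ with $L+M+1\le M^{d+7}$ and $O(L)=O(L+M+1)$. Put $w=\uu_{[0,L)}$.

Let $L_j=\lambda^j(L+M)-M$. Then $L_0=L$ and $L_{j+1}\ge\lambda(L_j)+M$. By \eqref{eq:sync} and induction, $O(L_j)\subset\lambda^j(O(L))$. On the other hand,
\[
\lambda^j(O(L))=\lambda^j(O(L+M+1))\subset O(\lambda^j(L+M+1)).
\]
Therefore
\[
O(L')=\lambda^j(O(L))\qquad\text{whenever }\lambda^j(L+M)\le L'\le\lambda^j(L+M+1).
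\]
For such $L'$, the prefix $w'=\uu_{[0,L')}$ satisfies $d_\uu(w')=d_\uu(w)$, because $\chi^j$ is injective.

Take $j=2d+15$. The word $\chi^j(u_{L+M})$ contains $\chi^{j-1}(u_0)$, which has $w$ as a prefix. So we can choose $L'$ in the above range such that $w'$ ends with $w$. We have $L<L'\le M^{3d+22}$. By (b), the number of nonempty right special prefixes shorter than $w'$ is at most
\[
(d-1)(6d+46)C\le15\,d^2C\le15\,d^4\cost(\psi).\qedhere
\]
\end{proof}

\subsection{Counting after a repetition}

A \emph{fork} of an infinite word is a triple $(z,a,b)$ such that $za$ is a prefix, $zb$ is a factor, and $a\ne b$ are letters.

Let $\yy=\theta(\vv)$ be the factorization of a word $\yy\in\A^\N$ into the return words to a nonempty prefix $w$, with $\vv=d_\yy(w)\in\A^\N$. Each word $\theta(c)w$ begins with $w$, and none of them is a prefix of another. For $a\ne b$, let $\theta[a,b]$ be the longest common prefix of $\theta(a)w$ and $\theta(b)w$. Let $\theta_{a,b}$ be the partial map of $\A$ which sends $c$ to the letter following $\theta[a,b]$ in $\theta(c)w$. It is defined when $\theta[a,b]$ is a prefix of $\theta(c)w$, and this prefix is then proper.

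\begin{lem}\label{lem:fork}
Let $(z,a,b)$ be a fork of $\yy$ with $|z|\ge|w|$. There is a fork $(z',a',b')$ of $\vv$ such that $|z'|<|z|$, $\theta_{a',b'}(a')=a$, $\theta_{a',b'}(b')=b$, and
\[
d_\yy(z,Y)=d_\vv\bigl(z',\theta_{a',b'}^{-1}(Y)\bigr)\qquad\text{for every }Y\ni a .
\]
\end{lem}

\begin{proof}
An occurrence of $zb$ is an occurrence of $w$. So $zb$ is a prefix of $\theta(S^i\vv)$ for some $i$, and $S^i\vv\ne\vv$. Write $\vv=z'a'\cdots$ and $S^i\vv=z'b'\cdots$ with $a'\ne b'$. Comparing the images of these two words gives $z=\theta(z')\theta[a',b']$, together with the formulas for $a$ and $b$.

The word $z$ begins with $\theta(z')w$, and the words $\theta(c)w$ form a prefix code. Hence $\theta(S^j\vv)$ begins with $zy$, where $y$ is a letter, if and only if $S^j\vv$ begins with $z'c$ for a letter $c$ with $\theta_{a',b'}(c)=y$. The last formula follows.
\end{proof}

\begin{prop}\label{prop:tail}
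Let $w$ and $w'$ be nonempty prefixes of a dendric word $\uu$ such that $w$ is a proper suffix of $w'$ and $d_\uu(w)=d_\uu(w')$. Let $R$ be the number of nonempty right special prefixes shorter than $w'$. Then $\#\Der(\uu)\le2d^3g(d)R$.
\end{prop}

\begin{proof}
Write $\uu=\theta(\vv)$ with $\vv=d_\uu(w)\in\A^\N$. Then $w'=\theta(p)w$ for a nonempty prefix $p$ of $\vv$, and $d_\vv(p)=d_\uu(w')=\vv$. So the factorization of $\vv$ into the return words to $p$ can be written as $\vv=\sigma(\vv)$.

The right special prefixes shorter than $w$ give at most $R$ derivated words. Let $z$ be any other right special prefix, and complete it to a fork. Apply Lemma~\ref{lem:fork} once to $\theta$ with $Y=\A$, and then to $\sigma$ as long as possible. We obtain forks $(z_i,a_i,b_i)$ of $\vv$ for $i=j,j-1,\dots,0$, with $|z_0|<|p|$. They satisfy
\[
(a_{i+1},b_{i+1})=\bigl(\sigma_{a_i,b_i}(a_i),\,\sigma_{a_i,b_i}(b_i)\bigr),
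\]
and
\[
d_\uu(z)=d_\vv\bigl(z_0,\operatorname{dom}(\theta_{a_j,b_j}\circ f_j)\bigr),\qquad\text{where }f_j=\sigma_{a_{j-1},b_{j-1}}\circ\dots\circ\sigma_{a_0,b_0}.
\]
Thus $d_\uu(z)$ is determined by the fork $(z_0,a_0,b_0)$ and the triple $(a_j,b_j,f_j)$.

The word $\theta(z_0)\theta[a_0,b_0]$ is a right special prefix of $\uu$. Its length is at least $|\theta(z_0)w|$ and less than $|\theta(z_0a_0)w|\le|w'|$. These ranges are disjoint for distinct $z_0$. So there are at most $(d-1)R$ possible forks $(z_0,a_0,b_0)$.

Fix one of them. The recurrence above defines $(a_j,b_j)$ for all $j\geq0$. This sequence has a preperiod $j_0$ and a period $j_1$ with $j_0+j_1\le d^2$. Let $F$ be the composition of the maps $\sigma_{a_i,b_i}$ over $j_0\le i<j_0+j_1$. For $j=j_0+hj_1+h'$ with $0\le h'<j_1$, the triple $(a_j,b_j,f_j)$ is determined by $h'$ and $F^h$.

After $d$ iterations of the partial map $F$, each letter has either left the domain or entered a cycle. Hence $F$ has at most $d+g(d)\le2g(d)$ distinct powers. There are therefore at most $2d^2g(d)$ triples. Altogether,
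\[
\#\Der(\uu)\le R+(d-1)R\cdot2d^2g(d)\le2d^3g(d)R.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Fix a letter $b$. For $Y\subset\A\setminus\{b\}$, let $\tau_Y$ map each $y\in Y$ to $by$ and fix the other letters. The cut points of $\tau_Y(\vv)$ are the positions of the letters outside $Y$. In particular, $\tau_Y$ is injective on infinite words. If $Y'=\A\setminus(Y\cup\{b\})$, then $L_b=\tau_{Y'}\tau_Y$.

\begin{lem}\label{lem:tau}
If $\vv$ is an Arnoux--Rauzy word, then $\uu=\tau_Y(\vv)$ is dendric.
\end{lem}

\begin{proof}
Clearly $\uu$ is uniformly recurrent. Let $E'(z)$ be obtained from $E_\vv(z)$ by replacing each right vertex in $Y$ by $b$. It is again a double star, and so a tree. The graph $E_\uu(\varepsilon)$ is $E'(\varepsilon)$ with the pendant edges $(b,y)$, $y\in Y$, added.

It remains to consider nonempty left special factors $x$, as the other factors have stars as extension graphs. Such an $x$ does not begin with a letter of $Y$, so it occurs only at cut points. If $x$ does not end with $b$, then $x=\tau_Y(z)$ and $E_\uu(x)=E'(z)$.

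Otherwise $x=\tau_Y(z)b$. Then $E_\uu(x)$ is the union of $E'(zb)$ and of the graph formed by the edges of $E_\vv(z)$ with right end in $Y$. Each of the two is empty or a tree, and they have no common right vertex. If both are nonempty, their only common left vertex is the left centre of the double star $E_\vv(z)$. So their union is a tree.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\pi$ be a permutation of order $o\ge2$ fixing $b$. Let $Y=\{y_1,\dots,y_h\}$ contain one letter from each of its other cycles, and let $k\ge2$. Let $\vv$ be the fixed point of $\eta=L_{y_1}\cdots L_{y_h}L_b^k\pi$. Then $\uu=\tau_Y(\vv)$ is a dendric word fixed by a primitive morphism of cost at most $(d-1)(h+k)$, and
\[
\#\Der(\vv)\le h+k,\qquad\#\Der(\uu)\ge(k-1)\,o .
\]
\end{prop}

\begin{proof}
The word $\uu$ is dendric by Lemma~\ref{lem:tau}. As $\pi$ commutes with $L_b$, we have $\eta=\xi\tau_Y$ with $\xi=L_{y_1}\cdots L_{y_h}L_b^{k-1}\pi\tau_{Y'}$. The morphism $\psi=\tau_Y\xi$ fixes $\uu$ and satisfies the stated bound on the cost. It is primitive because $\psi^{j+1}=\tau_Y\eta^j\xi$. The bound on $\#\Der(\vv)$ is Theorem~\ref{thm:count} with $r=0$.

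Let $1\le\kappa<k$ and $j\ge1$, and put $\vv'=L_b^\kappa\pi^j(\vv)$. For some $i$ we have $\vv^{(i)}=L_b(\vv')$. Applying \eqref{eq:corr} $i$ times, starting from the empty word, we find a prefix $p$ of $\vv$ with the following property. For every letter $c$, the occurrences of $pc$ in $\vv$ correspond to those of $c$ in $\vv^{(i)}$. In turn, the occurrences of the prefix $\tau_Y(p)b$ in $\uu$ correspond to the occurrences of $p$ in $\vv$ followed by a letter of $Y\cup\{b\}$. Hence
\[
d_\uu(\tau_Y(p)b)=d_{\vv^{(i)}}(\varepsilon,Y\cup\{b\})=\tau_Y(\vv').
\]
The last equality holds because the letters of $Y\cup\{b\}$ mark the cut points of $\vv^{(i)}=\tau_{Y'}(\tau_Y(\vv'))$. After renaming letters by $\pi^{-j}$, this derivated word becomes $\tau_ZL_b^\kappa(\vv)$ with $Z=\pi^{-j}(Y)$. The set $Z$ takes $o$ values. Each of them is a nonempty proper subset of $\A\setminus\{b\}$.

It remains to show that distinct pairs $(\kappa,Z)$ give distinct derivated words. The word $\tau_ZL_b^\kappa(\vv)$ begins with $b$. Since $y_1c$ is a factor of $\vv$ for every $c$, the shortest run of $b$'s preceding a letter $c\ne b$ has length $\kappa+1$ if $c\in Z$, and $\kappa$ otherwise. Suppose that a permutation $\rho$ maps $\tau_ZL_b^\kappa(\vv)$ to $\tau_{Z'}L_b^{\kappa'}(\vv)$. Then $\rho(b)=b$, $\kappa=\kappa'$ and $\rho(Z)=Z'$. Injectivity gives $\rho(\vv)=\vv$. So $\rho$ is the identity and $Z=Z'$.
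\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dendric}]
Invertibility and the upper bound follow from Propositions~\ref{prop:repeat} and~\ref{prop:tail}. For the lower bound, take $o=g(d-1)$ in Proposition~\ref{prop:lower} and let $k$ tend to infinity. The asymptotic formula then follows from Landau's theorem.
\end{proof}

\section{Comments and conclusions}

\begin{enumerate}[1.,leftmargin=*]
\item For $d=2$, Theorem~\ref{thm:count} and Proposition~\ref{prop:power} settle the counting problem stated in the last section of \cite{KMPS}. The formula requires only the index of $\psi$, the word $\psi(u_0)$ and at most two greedy expansions.

\item The preimage theorems of \cite{KMPS} say that an elementary morphism changes the set of derivated words of a Sturmian word by at most one element. This fails for dendric words over any alphabet with $d\ge3$. In Proposition~\ref{prop:lower}, let $\pi$ be a cycle of length $d-1$. Then $\tau_Y$ is the single elementary morphism $y_1\mapsto by_1$. It maps a dendric word with at most $k+1$ derivated words to one with at least $(d-1)(k-1)$.

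\item The two ternary morphisms of \cite{CLL} have cost $1$, and the words generated by their primitive products are dendric \cite{CLL}. By Theorem~\ref{thm:dendric}, a fixed point of a primitive product of $n$ of them has $O(n)$ derivated words. We do not have an exact count for this family.

\item Theorem~\ref{thm:dendric} determines $C_d$ only up to a polynomial factor, and we did not try to optimize the exponent $7$. We also do not know whether, over a fixed alphabet, $\#\Der(\uu)$ is polynomially bounded in $\|\psi\|$ for arbitrary primitive morphisms.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} I.~M. Ara\'ujo and V. Bruy\`ere, \emph{Words derivated from Sturmian words}, Theoret. Comput. Sci. 340 (2005), 204--219.

\bibitem{Tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. 176 (2015), 521--550.

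\bibitem{BDDLP} V. Berth\'e, F. Dolce, F. Durand, J. Leroy and D. Perrin, \emph{Rigidity and substitutive dendric words}, Internat. J. Found. Comput. Sci. 29 (2018), 705--720.

\bibitem{BG} V. Berth\'e and H. Goulet-Ouellet, \emph{Obstructions to return preservation for episturmian morphisms}, arXiv:2404.08072.

\bibitem{BP} V. Berth\'e and S. Puzynina, \emph{On the rigidity of Arnoux--Rauzy words}, arXiv:2205.07707.

\bibitem{CLL} J. Cassaigne, S. Labb\'e and J. Leroy, \emph{Almost everywhere balanced sequences of complexity $2n+1$}, arXiv:2102.10093.

\bibitem{Co} D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem{Du98} F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{Du13} F. Durand, \emph{Decidability of uniform recurrence of morphic sequences}, Internat. J. Found. Comput. Sci. 24 (2013), 123--146; arXiv:1204.5393.

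\bibitem{GLR} A. Glen, F. Lev\'e and G. Richomme, \emph{Directive words of episturmian words: equivalences and normalization}, RAIRO Theor. Inform. Appl. 43 (2009), 299--319.

\bibitem{JP02} J. Justin and G. Pirillo, \emph{Episturmian words and episturmian morphisms}, Theoret. Comput. Sci. 276 (2002), 281--313.

\bibitem{JP04} J. Justin and G. Pirillo, \emph{Episturmian words: shifts, morphisms and numeration systems}, Internat. J. Found. Comput. Sci. 15 (2004), 329--348.

\bibitem{KMPS} K. Klouda, K. Medkov\'a, E. Pelantov\'a and \v S. Starosta, \emph{Fixed points of Sturmian morphisms and their derivated words}, Theoret. Comput. Sci. 743 (2018), 23--37; arXiv:1801.09203.

\bibitem{KS} V. Ko\v s\'ik and \v S. Starosta, \emph{On substitutions closed under derivation: examples}, arXiv:1907.05751.

\bibitem{La} E. Landau, \emph{\"Uber die Maximalordnung der Permutationen gegebenen Grades}, Arch. Math. Phys. (3) 5 (1903), 92--103.

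\bibitem{Med} K. Medkov\'a, \emph{Derived sequences of Arnoux--Rauzy sequences}, in Combinatorics on Words (WORDS 2019), Lecture Notes in Comput. Sci. 11682, Springer, 2019.

\bibitem{Mo} B. Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution}, Theoret. Comput. Sci. 99 (1992), 327--334.

\bibitem{PS} E. Pelantov\'a and \v S. Starosta, \emph{On Sturmian substitutions closed under derivation}, arXiv:1908.11095.

\bibitem{Ri} G. Richomme, \emph{Conjugacy and episturmian morphisms}, Theoret. Comput. Sci. 302 (2003), 1--34.

\bibitem{St} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Vu} L. Vuillon, \emph{A characterization of Sturmian words by return words}, European J. Combin. 22 (2001), 263--275.

\bibitem{Wi} H. Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. 52 (1950), 642--648.

\end{thebibliography}

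\end{document}
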